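\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Converse Ward identities for disordered superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ward identities attach a vertex pole to each known conservation law, but do not exclude other poles. This article excludes them for a lattice superconductor with potential disorder and a fixed momentum dependent gap, such as a d-wave gap: on the continuous spectrum, every conserved one-particle quantity is a function of the energy. This determines the residue of every retarded-advanced vertex at energies without localized states. The quasiparticle charge has an additional conserved part exactly at those energies where localized states are present. The proof is non-perturbative and holds in any dimension and at any disorder strength.
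\end{abstract}
\maketitle

\section{Introduction}

The slow dynamics of a disordered electron system is governed by its conservation laws, and a Ward identity turns each of them into a pole of a retarded-advanced vertex. Such identities were obtained for random alloys by B.~Velick\'y \cite{velicky} and underlie the localization theory of D.~Vollhardt and P.~W\"olfle \cite{VW}. In a superconductor the delicate quantity is the quasiparticle charge. M.~Tinkham \cite{tinkham} observed that elastic scattering relaxes it if the gap is anisotropic. R.~Ramazashvili \cite{R1,R2} expressed this through Ward identities, and concluded that the charge vertex has a pole for an s-wave gap and stays finite for a d-wave gap. The latter conclusion uses a proportionality between two vertices that was read off the ladder series.

The soft modes of a d-wave superconductor were also counted by T.~Senthil \emph{et al.} \cite{senthil}, A.~G.~Yashenkin \emph{et al.} \cite{yash}, and M.~Fabrizio \emph{et al.} \cite{fabrizio}, by means of ladder diagrams and sigma models. Rigorous work on disordered Bogolyubov--de Gennes operators has addressed the density of states, localization and topological invariants \cite{KMM,ESS,DDS}. The closest rigorous results on the absence of extra conservation laws are quantum ergodicity theorems. They were proved by N.~Anantharaman and M.~Sabri \cite{AS} for tree-like graphs with absolutely continuous spectrum, and by T.~McKenzie and M.~Sabri \cite{MS} and W.~Liu \cite{liu} for periodic operators. To my knowledge, the fate of the charge pole has not been established outside an approximation scheme.

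This paper establishes it for any real, finite range, momentum dependent gap. At energies $E$ without localized states, the charge vertex correction at zero momentum transfer and small frequency transfer $\Omega$ obeys
\[
\Omega\,\Lambda_{\tau_3}(E,p)\longrightarrow-2i\,q(E)\,\Sigma_R''(E,p).
\]
Here $\Sigma_R''$ is the imaginary part of the exact retarded self energy, and $q(E)$ is the mean charge of the states of energy $E$. Thus the pole is entirely inherited from energy conservation. At energies with localized states, the charge correlator has a strictly larger pole than energy conservation requires. The picture of Ref.~\cite{R2} is therefore confirmed, in the sense of a vanishing residue, for extended states with particle-hole symmetry. It has to be corrected when either condition fails.

Section II defines the model and relates residues to conserved quantities. Section III treats a constant gap for comparison. Section IV proves the main result, which is stated in full in Sec.~IV\,F. Section V interprets the proof, and Section VI discusses its scope.

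\section{Ward identities and conserved quantities}

On $\ell^2(\mathbb Z^d;\mathbb C^2)$, consider the Nambu Hamiltonian
\begin{equation}
H=H_0+u\tau_3,\qquad H_0(x,y)=\xi_{x-y}\tau_3+\Delta_{x-y}\tau_1 .
\label{model}
\end{equation}
The functions $\xi_x$ and $\Delta_x$ are real and even, and vanish for $|x|_\infty>r$. All nearest neighbor hoppings are non-zero, and $\xi_0$ is absorbed into $u$. The potentials $u_x$ are independent and have a common probability density, which is otherwise arbitrary. Their joint law is $\PP$, and the average is $\EE$. The gap is \emph{momentum dependent} if $\Delta_x\ne0$ for some $x\neq0$.

A measurable, uniformly bounded family of operators $X_u$ is \emph{covariant} if translating $u$ translates $X_u$. It is \emph{conserved} if it also commutes with $H$ almost surely (a.s.). The trace per site $\TT X=\EE\tr X(0,0)$ is cyclic and defines the norm $\|X\|_2^2=\TT X^*X$ \cite{AW}. The density of states measure is absolutely continuous for any gap (Lemma~\ref{average} below). For a Hermitian, bounded, non-random, translation invariant vertex $B$, one can therefore define the density of states $\rho$ and the mean value $b$ by
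\begin{equation}
\TT f(H)=\int f\rho\,dE,\qquad \TT Bf(H)=\int f\,b\,\rho\,dE ,
\label{mean}
\end{equation}
with $b=0$ where $\rho=0$. For $B=\tau_3$ the mean value is denoted $q(E)$.

Throughout, $z=E+i\eta$, $G=G(z)=(z-H)^{-1}$, and $\delta_\eta(E)=\eta/\pi(E^2+\eta^2)$. I use the following classical facts about the limit $\eta\downarrow0$ \cite{jaksic}. Herglotz functions have finite boundary values almost everywhere (a.e.). For a finite complex measure $\sigma$, $\delta_\eta*\sigma$ tends Lebesgue-a.e.\ to the density of the absolutely continuous part of $\sigma$. For a finite positive measure $\mu$, $\delta_\eta*\mu\to\infty$ a.e.\ with respect to the singular part of $\mu$, and
\begin{equation}
(\delta_\eta*\sigma)/(\delta_\eta*\mu)\to d\sigma/d\mu\qquad \mu\text{-a.e.}
\label{fatou}
\end{equation}

\subsection{The identity for the unit vertex}

Averages of covariant operators are $2\times2$ matrix functions of the momentum $p$. Define the self energy and the vertex correction by
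\[
\bar G=\EE G=(z-H_0-\Sigma)^{-1},\qquad
\EE\,GBG^*=\bar G\,(B+\Lambda_B)\,\bar G^* .
\]
The frequency transfer is $\Omega=z-\bar z=2i\eta$. For a.e.\ $p$, $\bar G^{-1}$ is a matrix Herglotz function of $z$, so $\Sigma$ has a boundary value $\Sigma_R$ for a.e.\ $E$. Averaging $\Omega\,GG^*=G^*-G$ gives the familiar identity \cite{velicky,R2}
\begin{equation}
\Omega\Lambda_1=-(\Sigma-\Sigma^*)\longrightarrow-2i\Sigma_R''(E,p).
\label{unit}
\end{equation}

\subsection{The residue of an arbitrary vertex}

By von Neumann's ergodic theorem, the time averages of $e^{itH}Be^{-itH}$ converge in $\|\cdot\|_2$, and hence strongly a.s.\ along a subsequence. The limit $\bar B$ is conserved, and $\TT BX=\TT\bar BX$ for every conserved $X$.

Only $\bar B$ contributes to the pole. To see this, put $K[X]=(\eta/\pi)GXG^*$ and
\[
\|K\|_1=\int dE\int\frac{d^dp}{(2\pi)^d}\,\tr|(\EE K)(p)| .
\]
The inner integral is the supremum of $|\TT YK|$ over non-random translation invariant contractions $Y$. Since $K[1]=\delta_\eta(E-H)$, the Cauchy--Schwarz inequality gives $\|K[X]\|_1\le\sqrt2\|X\|_2$. For a bounded Borel function $f$ and $F=f(H)-f(E)$, it also gives
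\begin{equation}
\|K[XF]\|_1^2,\ \|K[FX]\|_1^2\le 2\|X\|^2\!\iint\!\delta_\eta(E-E')|f(E')-f(E)|^2\rho(E')\,dE\,dE'\to0,
\label{shell}
\end{equation}
where the limit follows from the Lebesgue differentiation theorem. Now $\bar B-B$ is a $\|\cdot\|_2$ limit of linear combinations of the commutators $[e^{itH},Be^{-itH}]$, and Eq.~(\ref{shell}) applies to each of them. Hence
\begin{equation}
\|K[B]-K[\bar B]\|_1\to0 .
\label{replace}
\end{equation}

In particular, $\TT\tau_3K[\bar\tau_3]=\TT\bar\tau_3^2\delta_\eta(E-H)$, so the residue of the charge correlator exists in $L^1(dE)$:
\begin{equation}
\frac{\eta}{\pi}\,\TT\,\tau_3G\tau_3G^*\longrightarrow q(E)^2\rho(E)+W(E),
\label{residue}
\end{equation}
where $W\geq0$ is defined by
\begin{equation}
\int fW\,dE=\TT\,[\bar\tau_3-q(H)]^2f(H).
\label{excess}
\end{equation}
The term $q^2\rho$ is Mazur's lower bound \cite{mazur} due to energy conservation. The \emph{excess weight} $W$ measures conservation of charge in its own right.

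\section{Ward identity for an s-wave superconductor}

A constant gap $\Delta_0\neq0$ is elementary, by Anderson's pairing of exact eigenstates \cite{anderson}. Here $H=h\tau_3+\Delta_0\tau_1$, and the normal state Hamiltonian $h$ commutes with $H$. The operator $\tau_3-hH^{-1}$ anticommutes with the invertible operator $H$, so its time average vanishes and $\bar\tau_3=hH^{-1}$.

At energy $|E|>|\Delta_0|$ there are two branches $h=\pm\kappa$, with $\kappa^2=E^2-\Delta_0^2$. They carry the charges $\pm\kappa/E$ and have the densities $|E|\rho_\pm/\kappa$, where $\rho_\pm$ is the density of states of $h$ at $\pm\kappa$. Thus
\begin{equation}
q^2\rho+W=\Big(1-\frac{\Delta_0^2}{E^2}\Big)\rho,\qquad
W=\frac{4\kappa}{|E|}\,\frac{\rho_+\rho_-}{\rho_++\rho_-}.
\label{swave}
\end{equation}
The excess weight is positive whenever both branches are present, whether or not the states are localized.

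\section{Ward identity for a d-wave superconductor}

From now on the gap is any momentum dependent one. The method is to freeze the impurities outside a cube and to study the dependence on those inside.

Let $Q=Q_j=[-j,j]^d\cap\mathbb Z^d$ with $j\geq r$, and let $P_Q$ project onto it. Write $w=u_Q$ for the interior potentials and $\zeta=(u_{Q^c},E)$ for the remaining data. Block inversion gives
\begin{equation}
GP_Q=J(z)g(z),\qquad g(z)=P_QGP_Q=[M(z)-w\tau_3]^{-1},
\label{schur}
\end{equation}
where
\begin{align*}
J(z)&=P_Q+(z-H_{Q^cQ^c})^{-1}H_{Q^cQ},\\
M(z)&=z-(H_0)_{QQ}-H_{QQ^c}(z-H_{Q^cQ^c})^{-1}H_{Q^cQ}.
\end{align*}
Neither $J$ nor $M$ depends on $w$. The matrix $M(z)$ is symmetric, and
\[
\im M(z)=\eta J(z)^*J(z)=\eta J(\bar z)^*J(\bar z).
\]
Hence $M=M(E+i0)$ exists for a.e.\ $\zeta$. Define the polynomials
\[
D(w)=\det(M-w\tau_3),\qquad N(w)=\operatorname{adj}(M-w\tau_3),
\]
and the hypersurface $V=\{w\in\mathbb C^Q:D(w)=0\}$. At a point of $V$, either $N(w)=0$, or the kernel of $M-w\tau_3$ is spanned by a single vector $\chi$ and $N(w)$ is a non-zero multiple of $\chi\chi^T$.

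\subsection{The secular determinant}

Momentum dependence of the gap enters only through the next lemma. Its scalar counterpart, irreducibility on a connected graph, is known; see e.g.\ Ref.~\cite{li}.

\begin{lemma}\label{irred}
For $\PP\otimes dE$-a.e.\ $\zeta$, the polynomial $D$ is irreducible over $\mathbb C$.
\end{lemma}

\begin{proof}
\emph{The isolated cube.} For $S\subset Q$ let $D_S=\det(E-(H_0)_{SS}-w\tau_3)$. The polynomial $D_Q$ has degree two in each variable, and its coefficient of $\prod_{x\notin S}w_x^2$ is $\pm D_S$. Fix a square root $\kappa$ of $E^2-\Delta_0^2$. For one site, $D_x=\kappa^2-w_x^2$. For a bond with amplitudes $(\xi,\Delta)=(\xi_{x-y},\Delta_{x-y})\neq(0,0)$, direct expansion gives
\begin{equation}
D_{xy}=(w_x^2-\kappa^2)(w_y^2-\kappa^2)-2s_-w_xw_y-2l(w_x+w_y)+c,
\label{bond}
\end{equation}
where
\[
s_\pm=\xi^2\pm\Delta^2,\qquad l=2\Delta_0\xi\Delta,\qquad c=s_+^2-4\Delta_0^2\Delta^2-2s_+\kappa^2 .
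\]

Suppose $D_Q=FF'$ with non-constant factors. Taking leading coefficients in the variables outside $S$ factorizes every $D_S$. The degrees of the factors in the remaining variables are preserved, because they must still add up to two.

If one factor involved $w_x$ but not $w_y$ for some bond, $D_{xy}$ would vanish identically in $w_y$ at $w_x=\kappa$ or $w_x=-\kappa$. This requires $c=\pm2l\kappa$, which holds for only finitely many $E$, since $s_+>0$. Discard these energies, and also $\kappa=0$. The cube is connected, so both factors then have degree one in every variable.

The one-site factorizations now define signs $\sigma_x$, with $w_x-\sigma_x\kappa$ coming from $F$. On each bond,
\[
D_{xy}=[(w_x-\sigma_x\kappa)(w_y-\sigma_y\kappa)-\lambda]\,[(w_x+\sigma_x\kappa)(w_y+\sigma_y\kappa)-\lambda'].
\]
Comparison with Eq.~(\ref{bond}) yields $\lambda+\lambda'=2s_-$, $(\lambda-\lambda')^2\kappa^2=4l^2$, and
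\[
c=-2\sigma_x\sigma_ys_-\kappa^2+s_-^2-l^2/\kappa^2 .
\]
The last equation has only finitely many solutions $E$, unless $s_+=\sigma_x\sigma_ys_-$. Outside a finite set of energies, therefore, $\xi\ne0$ forces $\sigma_x=\sigma_y$, while $\Delta\ne0$ forces $\sigma_x=-\sigma_y$. Nearest neighbor hopping makes $\sigma$ constant, yet $Q$ contains a bond with $\Delta\neq0$. This contradiction shows that $D_Q$ is irreducible.

\emph{The exterior.} Consider polynomials of degree at most two in each variable that contain $\prod_xw_x^2$. Among them, reducibility is a Zariski closed condition: for each splitting of the degrees, multiplication maps a product of projective spaces onto a closed set. So there is a polynomial $\Phi$ in the entries of $M$ that vanishes whenever $D$ is reducible, with $\Phi(E-(H_0)_{QQ})\ne0$.

Let $M'$ be the boundary value associated with $Q_{j+r}$, and let $L=Q_{j+r}\setminus Q$. Then $M'$ does not depend on $u_L$, and for a.e.\ $u_L$
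\[
M=E-(H_0)_{QQ}-M'_{QL}(M'_{LL}-u_L\tau_3)^{-1}M'_{LQ}.
\]
Thus $\Phi(M)$ is a rational function of $u_L$. It has a non-zero limit as $u_L=(s,\dots,s)\to\infty$, so it is non-zero a.e.
\end{proof}

Call $\zeta$ \emph{good} if $M$ exists and $D$ is irreducible. Call a subset of $V$ \emph{thin} if it lies in a proper algebraic subset of $V$. For good $\zeta$, a finite union of thin sets is thin.

\begin{lemma}\label{rigid}
Let $\zeta$ be good, and let $X$, $\beta$, $\gamma$ be matrices independent of $w$.

(a) If $X\neq0$, the subsets of $V$ where $XN=0$ or $NX=0$ are thin.

(b) If $\tr[\tau_3X(0,0)]\ne0$, the subset of $V$ where $\tr XN=0$ is thin.

(c) Let $-\gamma\le\beta\le\gamma$ and $\gamma\neq0$. Suppose that $[\beta-a(w)\gamma]N(w)=0$, with some numbers $a(w)$, on a subset of $V$ that is not thin. Then $\beta$ is a multiple of $\gamma$.
\end{lemma}

\begin{proof}
A linear combination of entries of $N$ that vanishes on $V$ is divisible by $D$. Its total degree is lower than that of $D$, so it vanishes identically. This gives (a), since $N$ is invertible off $V$. In (b) it would give $\tr X(M-sw\tau_3)^{-1}=0$ for all $s$ and $w$. The limit $s\to\infty$ then yields $\sum_x\tr[\tau_3X(x,x)]/w_x=0$, contrary to the assumption.

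For (c), write $\beta=\gamma^{1/2}T\gamma^{1/2}$ with $T$ acting on the range of $\gamma$. Off the thin set $\gamma N=0$, the number $a(w)$ is one of the finitely many eigenvalues of $T$. Some value $a$ therefore occurs on a set that is not thin, and (a) gives $\beta=a\gamma$.
\end{proof}

\subsection{Averaging over one impurity}

To reach the singular spectrum, one needs to know that thin sets carry no spectral weight. The usual spectral averaging \cite{SW} does not apply directly, because $\tau_3$ is indefinite.

Let $v_\pm=(1,\pm1)^T/\sqrt2$, so that $\tau_3v_\pm=v_\mp$. Denote by $e=(x,\pm)$ the basis vector equal to $v_\pm$ at the site $x$. Put $\mu_{ef}(I)=\langle e,\one_I(H)f\rangle$ and $\mu=\sum_ec_e\mu_{ee}$, with summable $c_e>0$. For $\mu$-a.e.\ $E$, the matrix $m_{ef}=d\mu_{ef}/d\mu$ is real, non-zero and positive semidefinite, and its columns solve the difference equation $H\psi=E\psi$. Introduce the geometric means
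\[
\theta_x=\sqrt{m_{x+,x+}\,m_{x-,x-}}\;\mu,\qquad \nu(du,dE)=\PP(du)\,\theta_0(dE),
\]
which do not depend on the choice of $c_e$.

\begin{lemma}\label{average}
For any gap, the following statements hold.

(a) A $\PP\otimes dE$-null set whose indicator does not depend on $u_0$ is $\nu$-null.

(b) Almost surely, $\mu\ll\sum_x\theta_x$. Hence a translation invariant property of $(u,E)$ that holds $\nu$-a.e.\ holds a.s.\ for $\mu$-a.e.\ $E$. In particular, the density of states measure is absolutely continuous.
\end{lemma}

\begin{proof}
(a) In the basis $v_\pm$, the symmetric matrix $G(0,0)^{-1}$ has diagonal entries $\alpha_\pm$ and off-diagonal entry $\alpha-u_0$, where $\alpha$ and $\alpha_\pm$ do not depend on $u_0$. The diagonal entries $G_\pm$ of $G(0,0)$ then satisfy $G_+G_-=F^2$, with
\[
2F=\frac1{u_0-\alpha+\sqrt{\alpha_+\alpha_-}}-\frac1{u_0-\alpha-\sqrt{\alpha_+\alpha_-}} .
\]
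So $\int|\im F|\,du_0\le\pi$. Moreover,
\[
(\im F)^2=\tfrac12\big(|G_+G_-|-\operatorname{Re}G_+G_-\big)\ge\im G_+\im G_-\ge(\pi\,\delta_\eta*\theta_0)^2,
\]
the last step being the Cauchy--Schwarz inequality. Thus $\int du_0\,\delta_\eta*\theta_0\le1$ for all $z$. It follows that $\int du_0\,\theta_0(dE)\le dE$, which proves (a).

(b) Call a real solution of $H\psi=E\psi$ \emph{neutral} if $\psi(x)=\phi_xv_{\epsilon_x}$ at each site, for some signs $\epsilon_x$. If the densities of all $\theta_x$ vanish at $E$, positivity of $m$ makes each of its columns neutral. It is thus enough to exclude non-zero neutral solutions for $\mu$-a.e.\ $E$.

Let $S$ be the support of such a solution. For $x\in S$, the two components of the equation read
\begin{equation}
E\phi_x=\sum_{y\in S}v_{\epsilon_x}^TH_0(x,y)v_{\epsilon_y}\phi_y,\qquad
u_x\phi_x=-\sum_{y\in S}v_{-\epsilon_x}^TH_0(x,y)v_{\epsilon_y}\phi_y .
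\label{neutral}
\end{equation}
The first system contains no potential. Let $\mathcal E$ be the set of eigenvalues of its matrix, for all finite sets of sites and all signs. This set is countable and non-random.

For $E\notin\mathcal E$ the support is infinite. Put $s_j=|S\cap Q_j|$. There is a $j$ with $s_{j+r}-s_j+1<s_j$, since otherwise $s_j$ would grow exponentially. The first system expresses $\phi$ on $S\cap Q_j$ as a rational function of $E$ and of the $s_{j+r}-s_j$ amplitudes in the surrounding layer. The second then places $s_j$ potentials in the image of a rational map of fewer than $s_j$ real variables. Such an image is null, and only countably many maps occur. So a.s.\ there is no non-zero neutral solution at any $E\notin\mathcal E$.

Finally, $\mu(\mathcal E)=0$ a.s., by the argument of F.~Delyon and B.~Souillard \cite{DS}. Every non-zero block $H_0(x,0)$ is invertible, its square being $\xi_x^2+\Delta_x^2$. Using the lexicographically largest such $x$, the equation can be solved site by site. A solution in $Q_j$ is thus determined by its values in a boundary layer of width $2r$. Hence $P_{Q_j}\one_{\{E\}}(H)$ has rank $O(j^{d-1})$, and $\TT\one_{\{E\}}(H)=0$ for each $E$.
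\end{proof}

For a momentum dependent gap, Lemmas~\ref{irred} and \ref{average}(a) show that $\zeta$ is good $\nu$-a.e. They also give a rule for Borel sets $Y$ of pairs $(u,E)$, with sections $Y_\zeta\subset\mathbb R^Q$:
\begin{equation}
Y_\zeta\text{ is a thin subset of }V\text{ for every good }\zeta\quad\Longrightarrow\quad\nu(Y)=0 .
\label{thin}
\end{equation}
Indeed, a thin set lies in a variety of complex dimension at most $|Q|-2$. Its projection along $w_0$ lies in the zero set of a non-zero polynomial, and is Lebesgue null. The projection of $Y$ along $u_0$ is an analytic set, hence measurable, and is null by Fubini's theorem.

\subsection{Removing the dependence on the interior}

Let $A$ be a Hermitian covariant operator with $\|A\|\le1$. Put $\psi_e(z)=G(z)e/\|G(z)e\|$, and let $\mu^{\rm c}_{ee}$ be the continuous part of $\mu_{ee}$.

\begin{lemma}\label{local}
There are numbers $\eta_k\downarrow0$ and Hermitian contractions $A_{k,Q}$, depending only on $u_{Q^c}$, such that for all $e$ and $Q$
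\[
\|(A-A_{k,Q})\,\psi_e(E\pm i\eta_k)\|\to0\qquad\PP(du)\mu^{\rm c}_{ee}(dE)\text{-a.e.}
\]
\end{lemma}

\begin{proof}
Consider $|Q_n|^{-1}\sum_CP_C\,\EE[A|u_C]\,P_C$, where $C$ runs over all translates of $Q_n$. This is a covariant Hermitian contraction. It tends to $A$ in $\|\cdot\|_2$ by martingale convergence, since most translates that contain the origin also contain any given cube. Choose from this sequence $A_k$ with $\|A-A_k\|_2\le2^{-k}$. Define $A_{k,Q}$ by omitting the translates that meet $Q$. Then $A_k-A_{k,Q}$ has finite rank.

Next, for every covariant $X$ and every $\eta>0$,
\begin{equation}
\EE\int\mu_{ee}(dE)\,\|X\psi_e(E\pm i\eta)\|^2\le \text{const}\,\|X\|_2^2 .
\label{carleson}
\end{equation}
This is an estimate of Carleson type. If $E$ lies in an interval $I$ of length $\eta$, then $\|G(z)e\|^2\ge\mu_{ee}(I)/2\eta^2$. The measure $\mu_{ee}(dE)/\|G(z)e\|^2$ therefore gives each such interval mass at most $2\eta^2$, and its convolution with $\delta_{\eta/2}$ is at most $\text{const}\,\eta$. The Poisson formula and Jensen's inequality give
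\[
\|XG(E\pm i\eta)e\|^2\le\int\delta_{\eta/2}(E-E')\,\|XG(E'\pm i\eta/2)e\|^2dE' .
\]
By cyclicity of $\TT$, $\EE\int\|XG(E'\pm i\eta/2)e\|^2dE'\le(2\pi/\eta)\|X\|_2^2$. Together these bounds prove Eq.~(\ref{carleson}).

For $\mu_{ee}$-a.e.\ $E$, $\|G(z)e\|\to\infty$, so that $(H-E)\psi_e\to0$. Unless $E$ is an eigenvalue, $\psi_e$ then tends weakly to zero, and its image under a finite rank operator tends to zero in norm. By dominated convergence, one can choose $\eta_k$ so that
\[
\EE\int\mu^{\rm c}_{ee}(dE)\,\|(A_k-A_{k,Q})\psi_e(E\pm i\eta_k)\|^2\le4^{-k}
\]
for the first $k$ pairs $(e,Q)$ in some enumeration. These bounds, and Eq.~(\ref{carleson}) with $X=A-A_k$, are summable in $k$. This gives convergence a.e.
\end{proof}

\subsection{Extended states}

Suppose now that $A$ is also conserved. With $z_k=E+i\eta_k$ and $J_k=J(z_k)$, set
\[
n_k=\tr J_k^*J_k,\quad \gamma_k=\frac{J_k^*J_k}{n_k},\quad
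\beta_k=\frac{J_k^*A_{k,Q}J_k}{n_k},\quad a_Q(\zeta)=\limsup_k\tr\beta_k .
\]
Define $\beta_k'$ in the same way as $\beta_k$, with $\bar z_k$ in place of $z_k$. None of these objects depends on $w$. For each good $\zeta$, fix a subsequence along which the three matrices converge, to $\gamma$, $\beta$ and $\beta'$, with $\tr\beta=a_Q$. Then $\tr\gamma=1$ and $-\gamma\le\beta\le\gamma$. Whenever Lemma~\ref{rigid}(c) applies, it therefore gives $\beta=a_Q\gamma$.

The Borel function $\limsup_ja_{Q_j}$ is unaffected by changing finitely many potentials. By Kolmogorov's zero-one law, there is a non-random Borel function $a$ with
\begin{equation}
\limsup_ja_{Q_j}=a(E).
\label{tail}
\end{equation}
This holds $\PP\otimes dE$-a.e., and by Lemma~\ref{average}(a) also $\nu$-a.e. It remains to identify $A$ with $a(H)$. Write $\mu^A_{ef}(I)=\langle e,A\one_I(H)f\rangle$.

\emph{Absolutely continuous spectrum.} Let $\dot\mu^A$ and $\dot\mu$ be the matrices of Lebesgue densities of $\mu^A_{ef}$ and $\mu_{ef}$, for $e,f$ in $Q$. Put $n=\lim\eta_kn_k$, so that $\im M=n\gamma$. Lemma~\ref{local} implies
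\[
\eta_k\|(A-A_{k,Q})G(E\pm i\eta_k)e\|^2\to0\qquad\PP\otimes dE\text{-a.e.},
\]
the statement being trivial where $\dot\mu_{ee}=0$. Conservation of $A$ gives $G^*AG=GAG^*$. Using Eq.~(\ref{schur}) on both sides, one finds for a.e.\ $\zeta$ and $\PP$-a.e.\ $w$
\begin{equation}
\pi\dot\mu^A=n\,g^*\beta g=n\,g\beta'g^*,\qquad\pi\dot\mu=n\,g^*\gamma g,
\label{RAAR}
\end{equation}
where $g=(M-w\tau_3)^{-1}$.

If $n=0$, both densities vanish. Otherwise, multiply $g^*\beta g=g\beta'g^*$ on both sides by $(g^*)^{-1}=g^{-1}-2in\gamma$, and substitute $g=N/D$:
\[
D\,(\beta-\beta')=2in\,(\beta N\gamma-\gamma N\beta').
\]
This polynomial identity holds on a set of real $w$ of positive measure, and hence for all complex $w$. On $V$ it reads $\beta N\gamma=\gamma N\beta'$. Off the thin set $N\gamma=0$, one has $N\propto\chi\chi^T$ with $\chi^T\gamma\neq0$, so $\beta\chi$ is a multiple of $\gamma\chi$. Lemma~\ref{rigid}(c) gives $\beta=a_Q\gamma$.

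In either case $\dot\mu^A=a_Q\dot\mu$ for every $Q$. If some $\dot\mu_{ee}$ is non-zero, $a_{Q_j}$ is thus constant for large $j$, and Eq.~(\ref{tail}) gives $\dot\mu^A=a(E)\dot\mu$. So $A=a(H)$ on the absolutely continuous subspace.

\emph{Singular continuous spectrum.} Let $\nu_{\rm sc}$ be defined like $\nu$, with the singular continuous part of $\theta_0$. By Eq.~(\ref{fatou}), $\nu_{\rm sc}$-a.e.
\[
m_{QQ}=\lim_{\eta\downarrow0}\frac{g(z)^*\,\im M(z)\,g(z)}{\pi\,\delta_\eta*\mu},\qquad \delta_\eta*\mu\to\infty .
\]
Therefore $(M-w\tau_3)^*m_{QQ}(M-w\tau_3)=0$, and so $m_{QQ}(M-w\tau_3)=0$. Since $m_{QQ}\ne0$, $w$ lies in $V$. By Lemma~\ref{rigid}(a) and Eq.~(\ref{thin}), $N(w)\neq0$ a.e., so $m_{QQ}$ has rank one.

This holds for every $Q$. By Lemma~\ref{average}(b), the singular continuous spectrum is a.s.\ simple. (For rank one disorder, simplicity of the singular spectrum is a theorem of V.~Jak\v si\'c and Y.~Last \cite{JL}.) On this subspace, therefore, $A=a_u(H)$ for a function $a_u$ that might depend on the disorder.

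Take $e=(0,+)$, so that $\theta_0\ll\mu_{ee}$. By Eq.~(\ref{fatou}), $\limsup_k\langle\psi_e(z_k),A\psi_e(z_k)\rangle$ is a jointly Borel version of $a_u(E)$. Applying Eq.~(\ref{fatou}) to both $\mu^A_{ee}$ and $\mu^{A^2}_{ee}$ gives $\|[A-a_u(E)]\psi_e(z_k)\|\to0$. With Lemma~\ref{local}, it follows that $\nu_{\rm sc}$-a.e.
\begin{equation}
\|[A_{k,Q}-a_u(E)]\psi_e(z_k)\|\to0,\qquad\|g(z_k)e\|\to\infty .
\label{weyl}
\end{equation}

Let $Y$ be the set where Eq.~(\ref{weyl}) holds and $a_u(E)\ne a_Q$. Take a good $\zeta$ and $w\in Y_\zeta$. The unit vectors $\chi_k=g(z_k)e/\|g(z_k)e\|$ satisfy $[M(z_k)-w\tau_3]\chi_k\to0$. Also, $J_k\chi_k$ is parallel to $\psi_e(z_k)$ and $\|J_k\|^2\le n_k$, so that $[\beta_k-a_u(E)\gamma_k]\chi_k\to0$. Taking a limit point of $\chi_k$ along the fixed subsequence, one obtains
\[
w\in V,\qquad[\beta-a_u(E)\gamma]\,N(w)=0 .
\]
If $Y_\zeta$ were not thin, Lemma~\ref{rigid}(c) would give $\beta=a_Q\gamma$. Then $\gamma N=0$ on $Y_\zeta$, contradicting Lemma~\ref{rigid}(a). So $\nu(Y)=0$ by Eq.~(\ref{thin}).

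Thus $a_u(E)=a_Q$ for every $Q$, $\nu_{\rm sc}$-a.e. Equation~(\ref{tail}), covariance and Lemma~\ref{average}(b) give $A=a(H)$ on the singular continuous subspace as well. With $P_{\rm c}$ the projection onto the whole continuous subspace, the result is
\begin{equation}
AP_{\rm c}=a(H)P_{\rm c}\qquad\text{a.s.}
\label{converse}
\end{equation}

\subsection{Localized states}

Keep $e=(0,+)$. Now let $Y$ be the set of $(u,E)$ for which
\[
\psi=\one_{\{E\}}(H)e\neq0\qquad\text{and}\qquad\langle\psi,[\tau_3-q(E)]\psi\rangle=0 .
\]
Take a good $\zeta$ and $w\in Y_\zeta$. Then $\psi=\lim i\eta G(z)e=\lim J(z)\chi_\eta$, where $\chi_\eta=i\eta g(z)e$ tends to the real non-zero vector $\chi=P_Q\psi$. Moreover, $(M-w\tau_3)\chi=\lim i\eta e=0$. Hence $w\in V$, and $N(w)$ is a multiple of $\chi\chi^T$, possibly zero. There are two cases, distinguished by $\zeta$ alone.

If $\tr J^*J$ diverges along a sequence $\eta\downarrow0$, let $\gamma$ be a limit point of $J^*J/\tr J^*J$ along it. Since $J\chi_\eta$ stays bounded, $\gamma\chi=0$. So $\gamma N=0$ on $Y_\zeta$, which is thin by Lemma~\ref{rigid}(a).

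If $\tr J^*J$ stays bounded, let $X$ be a limit point of $J^*[\tau_3-q(E)]J$. Then $\chi^TX\chi=0$, and so $\tr XN=0$ on $Y_\zeta$. The origin is not coupled to $Q^c$, so $X(0,0)=\tau_3-q(E)$ and $\tr[\tau_3X(0,0)]=2$. Thus $Y_\zeta$ is thin by Lemma~\ref{rigid}(b).

Hence $\nu(Y)=0$. By Lemma~\ref{average}(b), a.s.\ every eigenvalue $E$, with eigenprojection $P_E$, obeys
\begin{equation}
[\bar\tau_3-q(H)]P_E=P_E[\tau_3-q(E)]P_E\ne0 .
\label{loc}
\end{equation}

\subsection{The identity}

Define the density of localized states by $\TT(1-P_{\rm c})f(H)=\int f\rho_{\rm loc}\,dE$, and let $\mathcal C=\{E:\rho_{\rm loc}(E)=0\}$.

\begin{theorem}
Let the gap in the model (\ref{model}) be momentum dependent.

(i) Every conserved operator coincides a.s., on the continuous subspace of $H$, with a non-random function of $H$.

(ii) For every vertex $B$ with mean value $b(E)$, as $\Omega=2i\eta\to0$,
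\begin{equation}
\Omega\,\Lambda_B(E,p)\longrightarrow-2i\,b(E)\,\Sigma_R''(E,p)
\label{main}
\end{equation}
in measure on bounded sets of $(E,p)$ with $E\in\mathcal C$.

(iii) For a.e.\ $E$, the excess weight in Eq.~(\ref{residue}) satisfies
\[
W(E)>0\quad\Longleftrightarrow\quad\rho_{\rm loc}(E)>0 .
\]
\end{theorem}

\begin{proof}
Statement (i) is Eq.~(\ref{converse}), applied to the Hermitian and anti-Hermitian parts.

Almost surely $H$ has no eigenvalues in $\mathcal C$. By (i), $\bar B\one_{\mathcal C}(H)$ is a non-random function of $H$, and Eq.~(\ref{mean}) identifies it as $b(H)\one_{\mathcal C}(H)$. For $E\in\mathcal C$, therefore,
\[
\bar B-b(E)=[b(H)-b(E)]-[\bar B-b(H)]\,[\one_{\mathcal C}(H)-\one_{\mathcal C}(E)].
\]
By Eqs.~(\ref{shell}) and (\ref{replace}), $\EE K[B]-b(E)\,\EE K[1]\to0$ in $L^1(dE\,dp)$ over $E\in\mathcal C$. Since $\bar G^{-1}$ has finite boundary values a.e., $\eta(\Lambda_B-b\Lambda_1)\to0$ locally in measure. Equation~(\ref{unit}) now gives (ii).

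The identification of $\bar B$ for $B=\tau_3$ shows that $W=0$ a.e.\ on $\mathcal C$. Conversely, let $I=\{E:W(E)=0\}$. By Eq.~(\ref{excess}), $[\bar\tau_3-q(H)]\one_I(H)=0$ a.s. Equation~(\ref{loc}) then excludes eigenvalues in $I$, so $\rho_{\rm loc}=0$ a.e.\ on $I$.
\end{proof}

The factor $q(E)$ cannot be dropped in general. If $u_0$ has a finite variance, then
\[
\int E\,q(E)\rho(E)\,dE=\TT\tau_3H=2\,\EE u_0 .
\]
Whenever $\EE u_0\neq0$, the charge correlator thus has a pole on a set of energies of positive measure, even for a d-wave gap.

On the other hand, take nearest neighbor hopping and pairing, $\Delta_0=0$, and an even distribution of $u_x$. The unitary $(-1)^{x_1+\dots+x_d}\tau_2$ preserves $H_0$ and reverses $\tau_3$, so $q=0$. In this particle-hole symmetric case, which includes the standard d-wave model at half filling, the charge correlator has a pole at a.e.\ energy with localized states and at almost no other.

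\section{Qualitative argument for a d-wave superconductor}

The following picture is not needed for the proof, but explains it. For a constant gap, the secular determinant of an isolated cube is $\det(h-\kappa)\det(h+\kappa)$. The impurity configurations that support a state of energy $E$ form two sheets, one electron-like and one hole-like. A conserved quantity may take a different value on each, and this freedom produces the excess weight in Eq.~(\ref{swave}).

Pairing on a bond joins the sheets into a single irreducible surface. By deforming the impurity potentials at fixed energy, allowing complex values, one can then turn an electron-like state into a hole-like one. An extended state has negligible weight in any finite cube, so its conserved quantities cannot drift during the deformation. They must take one value on the whole surface. The charge accordingly relaxes to its mean value $q(E)$, which elastic scattering cannot change.

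A localized state has finite weight on the impurities being varied, and its charge varies with them. Different states of nearly the same energy carry different charges, and each keeps its own forever. This restores the excess weight.

\section{Summary and discussion}

For a disordered superconductor with a momentum dependent gap, I have shown that the energy exhausts the conserved one-particle quantities in Nambu space on the continuous spectrum, including any singular continuous part. At energies without localized states, the residues of all retarded-advanced vertices are then fixed by the averaged Green function, through Eq.~(\ref{main}). Within the model (\ref{model}), an independently conserved charge has exactly two possible origins: a constant gap, or Anderson localization. No assumption was made about the form of the self energy or about the dominant diagrams.

The result has definite limits. As in the superconducting part of Ref.~\cite{R2}, the gap is real and non-random, and the quasiparticles do not interact. The disorder must have a density. The volume is taken to infinity first, and the frequency transfer then tends to zero along the imaginary axis. The theorem concerns residues: it gives no relaxation rate, and a vanishing residue does not imply a bounded vertex.

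The theorem also does not decide which energies are localized. Localization at strong disorder has been proved for non-monotone block operators by A.~Elgart, M.~Shamis and S.~Sodin \cite{ESS}, while extended states are expected at weak disorder in three dimensions. Statement (iii) shows that the excess weight of the charge pole distinguishes the two regimes exactly.

\end{document}
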